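# Collisional decoherence of nanoparticles: the joint effect of size and dispersion forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the total cross section that governs the collisional decoherence of a dielectric or metallic sphere of radius $R$. Existing estimates use either the cross section $\sigma_0$ of a polarizable point or a multiple of the geometric area. We show that the two contributions add. For an absorbing sphere with pairwise additive dispersion forces, $\sigma=\sigma_0+2\pi R^2$, up to a remainder that we bound uniformly in $R$. For the full nonretarded interaction the coefficient of $\sigma_0$ lies between 0.85 and 1, whatever the permittivity. The size term removes much of the published discrepancy for C$_{70}$ in light gases. It changes the mass exponent of the decoherence rate from 2/5 to 2/3 and lowers the tolerable pressure for a rhinovirus by almost a factor of three.

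## 1 Introduction

Matter wave interferometry has advanced from fullerenes to macromolecules [1] and to sodium clusters of 170 000 amu [2]. Such objects are many nanometers across. Their design vacuum depends on how often a gas molecule learns where they are.

Hackermüller et al. [3], extending an earlier letter [4], found that the fringe visibility in a Talbot-Lau interferometer falls with the gas pressure $p$ as

$$V(p)=V(0)\,e^{-p/p_0},\qquad p_0=\frac{k_BT}{2L\sigma_{\rm eff}},\qquad \sigma_{\rm eff}=\frac{\langle v\,\sigma(v)\rangle}{v_m}. \tag{1}$$

Here $L$ is the grating separation, $v_m$ the beam velocity, and the average runs over relative velocities $v$. We take this law from decoherence theory [5]. For $\sigma$ they used the Schiff-Landau-Lifshitz cross section [6] of the potential $-C_6/r^6$,

$$\sigma_0=2\pi\,\Gamma(\tfrac35)\cos(\tfrac{\pi}{5})\,a^{2/5},\qquad a=\frac{3\pi C_6}{8\hbar v}, \tag{2}$$

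and extrapolated it to proteins and a virus. Later cluster and nanosphere proposals kept this point-particle form [7]. Work on levitated particles instead uses a geometric cross section, with prefactors that differ between authors [8]. Neither choice is controlled when $R^2$ and $\sigma_0$ are comparable.

Several parts of the problem have been studied. The additive potential of a sphere goes back to Hamaker [9], and classical capture by extended clusters was treated in [10]. Hemmerich et al. computed eikonal phases near a dielectric sphere [11]. Scattering by absorbing nanospheres has been analyzed at ultracold energies [12]. Yafaev proved eikonal asymptotics for power-law tails [13], in a limit where the core does not contribute.

In the present paper we obtain the cross section through the whole crossover from a point to a large sphere, with a proven error bound. To our knowledge the additive law, its material-independent bounds and the uniform remainder estimate are new.

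## 2 The van der Waals sphere

Consider a gas particle of polarizability $\alpha(i\xi)$ outside a sphere of permittivity $\kappa(i\xi)\ge1$. In Gaussian units the nonretarded potential is [14]

$$U(r)=-\frac{\hbar}{2\pi}\sum_{n\ge1}(2n+1)(n+1)\frac{R^{2n+1}}{r^{2n+4}}\int_0^\infty\! d\xi\;\alpha\,\frac{n(\kappa-1)}{n\kappa+n+1}.$$

The first term defines $-C_6/r^6$. Put $\beta=1/(\kappa+1)\in[0,\frac12]$. At fixed $\xi$, the ratio of the $n$th term to the first is

$$\frac{n(n+1)}2\Big(\frac Rr\Big)^{2n-2}\cdot\frac23(1+\beta)\,\frac{n+1/2}{n+\beta}.$$

The factor after the dot is the moment of order $n-1$ of the probability measure

$$\tfrac23(1+\beta)\big[\delta(\tau-1)+(\tfrac12-\beta)\tau^\beta\big]d\tau$$

on $[0,1]$. (The same step gives the line image of a charge near a dielectric sphere.) The mean of $1-\tau$ in this measure is $(1-2\beta)/(6+3\beta)$. Summing over $n$ and averaging over $\xi$ with the weight of the first term, we find

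$$U(r)=-C_6\int\frac{d\nu(\tau)}{(r^2-\tau R^2)^3},\qquad \nu(\{1\})\ge\frac23,\qquad\int(1-\tau)\,d\nu\le\frac16, \tag{3}$$

with a probability measure $\nu$. The exact potential is thus a mixture of Hamaker potentials. Pairwise additivity corresponds to $\nu=\delta_1$.

A straight path with impact parameter $b$ acquires a phase that depends on $u=b^2-R^2$,

$$\chi(u)=a\int d\nu(\tau)\,[u+(1-\tau)R^2]^{-5/2}.$$

A black disc surrounded by this phase profile has the cross section

$$\sigma_*=2\pi R^2+2\pi\int_0^\infty(1-\cos\chi)\,du .$$

For $\nu=\delta_1$ the radius drops out of the integral, and the second term is exactly $\sigma_0$.

For general $\nu$, write $\chi=aM^{-5/2}$. The function $M(u)$ is a power mean with negative exponent and is therefore concave. It vanishes at $u=0$ with slope $\nu(\{1\})^{-2/5}$, and $M-u$ tends to $R^2\int(1-\tau)d\nu$ at infinity. Hence

$$(2/3)^{2/5}\le \frac{du}{dM}\le1,\qquad \int_0^\infty\Big(1-\frac{du}{dM}\Big)dM\le \frac{R^2}6 .$$

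Using $M$ as the integration variable, with $0\le1-\cos\chi\le2$ and $(2/3)^{2/5}>0.85$, gives

$$\sigma_*=\sigma_0+2\pi R^2-\delta\sigma,\qquad 0\le\delta\sigma\le\min\Big\{0.15\,\sigma_0,\ \frac{2\pi}3R^2\Big\}. \tag{4}$$

It remains to show that $\sigma_*$ is the quantum cross section. This needs an argument, since the paths near the surface are strongly bent or captured.

We describe the surface as in the theory of universal inelastic collisions [15]. For $r\to R$ the WKB waves become exact. A matrix $\rho$ maps the flux-normalized partial waves that fall onto the surface to those that return elastically. It may couple different angular momenta, and we assume only $\|\rho\|\le\rho_0$. The case $\rho=0$ idealizes a warm surface that changes the energy of every molecule it touches. The orientation-averaged total cross section, elastic plus inelastic, is

$$\sigma=\frac{2\pi}{k^2}\sum_{\ell,m}\big(1-{\rm Re}\,S_{\ell m,\ell m}\big),$$

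where $k$ is the relative wave number.

At energy $E$, a classical trajectory turns where $r^2(1-U/E)=b^2$. The left side has a single minimum $b_c^2$ at a radius $r_c$, and trajectories with $b<b_c$ are captured. We define

$$y_c=r_c^2-R^2,\qquad \varepsilon=\frac{2r_c^2}{k\,y_c^{3/2}} .$$

For additive forces $y_c^4=(C_6/E)(2y_c+3R^2)$. The number $\varepsilon$ is the effective Planck constant at the capture barrier.

Our main result is the following. *There are absolute constants $C$ and $\varepsilon_0$ such that, for every $R\ge0$, every potential (3), every $\varepsilon\le\varepsilon_0$ and every surface with $\rho_0\le1-\varepsilon$,*

$$|\sigma-\sigma_*|\le2\pi\rho_0\,b_c^2+C\,\varepsilon^{9/10}\ln(1/\varepsilon)\,\sigma_0 . \tag{5}$$

The remainder is small compared with $\sigma_0$ even when $R^2\gg\sigma_0$, so both terms of the additive law are resolved.

We shall also see that $b_c^2=R^2+O(\varepsilon^{2/5}\sigma_0)$. For additive forces, every admissible surface therefore gives a leading-order cross section between $\sigma_0$ and $\sigma_0+4\pi R^2$. The point-particle formula is the lower edge of this range.

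## 3 Quantum scattering: a gas particle meeting an extended body

We now prove (5), first for $\rho=0$. The symbols $\lesssim$, $\asymp$ and $O$ involve constants that depend at most on the order of a derivative, and $c$ denotes positive absolute constants.

**Scaling.** Let $\lambda=\ell+\frac12=kb$ and

$$z=\frac{r^2-R^2}{y_c},\qquad t=\frac{b^2-R^2}{y_c},\qquad s=\frac{R^2}{y_c},\qquad \mu(z)=\frac{1+s}{z+s}.$$

Put $g=-U/E$, $w=(z+s)g$ and $q=z+w$. With $d=(1-\tau)s$ and $\gamma=C_6/(Ey_c^3)$,

$$w(z)=\gamma\int d\nu\,\big[(z+d)^{-2}+(s-d)(z+d)^{-3}\big]. \tag{6}$$

Thus $q$ is convex, and its minimum $t_c$ lies at $z=1$. The atom of $\nu$ bounds each derivative of (6) from below in modulus, and setting $d=0$ bounds it from above. The condition $w'(1)=-1$ gives $\gamma(1+s)\asymp1$. Hence

$$(-1)^nw^{(n)}\asymp\frac{z^{-3-n}}{\mu(z)},\qquad(-1)^ng^{(n)}\asymp\frac{z^{-3-n}}{1+s},\qquad t_c\asymp1 . \tag{7}$$

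Moreover $a\,y_c^{-5/2}=3\pi\gamma(1+s)/(8\varepsilon)$, so that

$$\sigma_0\asymp y_c\,\varepsilon^{-2/5}. \tag{8}$$

The radial wave function multiplied by $r^{3/2}$ obeys

$$\psi''+(F+G)\psi=0,\qquad F=\frac{\mu^2(q-t)}{\varepsilon^2},\qquad G=\frac1{4(z+s)^2}. \tag{9}$$

The cross section becomes

$$\frac{\sigma}{2\pi y_c}=\sum_\ell\Delta_\ell\,(1-{\rm Re}\,S_\ell),\qquad\Delta=\frac{dt}{d\lambda}=\frac{\varepsilon\sqrt{t+s}}{1+s}. \tag{10}$$

Write $\theta=|t-t_c|$. The window $\theta<\sqrt\varepsilon$ contributes $O(\sqrt\varepsilon)$ to (10), so we may assume $\theta\ge\sqrt\varepsilon$. The mesh $\Delta$ is much smaller than $\theta$, and sums of the bounds below can be estimated by integrals over $t$.

If $z_1,z_2$ are the two positive solutions of $q(z)=q(z_1)$, counted with multiplicity, then

$$q(z)-q(z_1)=(z-z_1)(z-z_2)P(z). \tag{11}$$

Here $P$ is a second divided difference of (6). It is a positive combination of $(z+d)^{-j}$ with $j=1,2,3$, so $P^{(n)}=O(Pz^{-n})$.

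**Captured waves.** Let $t<t_c$, so that $F>0$. By (7) and (11), $F^{(n)}=O(F\Lambda^{-n})$ with the local length $\Lambda=\min(z,|z-1|+\sqrt\theta)$. The WKB parameter $\eta=1/(\Lambda\sqrt F)$ is $O(\varepsilon/\Lambda^2)$ if $|z-1|\le\frac12$ and $\theta\le1$. Otherwise,

$$\eta\lesssim\frac{\varepsilon}{z\sqrt{\theta+z^{-3}}}\quad(z\le1),\qquad\eta\lesssim\frac\varepsilon{\sqrt{\theta+z}}\quad(z\ge1).$$

We use the phase-integral iteration [16],

$$K_0^2=F,\qquad K_{n+1}^2=F+G+K_n^{1/2}(K_n^{-1/2})''.$$

The waves $K_n^{-1/2}\exp(\pm i\int K_n)$ solve (9) with $F+G$ lowered by $K_{n+1}^2-K_n^2$. By induction, the $j$th derivative of this difference is $O(F\eta^{2n+2}\Lambda^{-j})$. Since $\eta\to0$ at both ends, these waves are asymptotically the incoming and outgoing ones. Variation of constants with $n=3$ gives

$$|S_\ell|\lesssim\int_0^\infty\eta^7\,\frac{dz}\Lambda\lesssim\begin{cases}(\varepsilon/\theta)^7,&\theta\le1,\\ \varepsilon^7\theta^{-7/6},&\theta\ge1.\end{cases} \tag{12}$$

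These waves have $\sum\Delta_\ell|S_\ell|\lesssim\varepsilon^4$, uniformly in $s$.

**Waves that turn back.** For $t>t_c$ there are two turning points $z_-<1<z_+$. We use Olver's theorem [17] in the following form. Suppose $F$ has a single, simple zero $z_0$ in an interval. Define $\zeta$ by $\frac23|\zeta|^{3/2}=|\int_{z_0}^z|F|^{1/2}|$, with $\zeta>0$ in the barrier, and set

$$\mathcal V=\int\Big||\zeta'|^{-1/2}\big(|\zeta'|^{-1/2}\big)''+G/|\zeta'|\Big|\,\frac{dz}{|\zeta|^{1/2}} .$$

If $\mathcal V\lesssim1$, then (9) has real solutions $\psi_A\approx|\zeta'|^{-1/2}{\rm Ai}(\zeta)$ and $\psi_B\approx|\zeta'|^{-1/2}{\rm Bi}(\zeta)$. The errors of these functions and of their derivatives are $O(\mathcal V)$ times the respective Airy envelopes.

Suppose further that $F=(z-z_0)F_1$, where $F_1^{(n)}=O(F_1\Lambda^{-n})$, $G=O(\Lambda^{-2})$ and $|\Lambda'|\le1$. Then

$$\mathcal V\lesssim\int|F|^{-1/2}\Lambda^{-2}dz. \tag{13}$$

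To see this, note that

$$\Big|\frac{\zeta}{z-z_0}\Big|^{3/2}=\frac32\int_0^1\big|x\,F_1(z_0+x(z-z_0))\big|^{1/2}dx .$$

Within $\Lambda(z_0)/2$ of $z_0$, the logarithmic derivatives of $\zeta'$ are therefore $O(\Lambda^{-n})$, which gives the integrand in (13). Farther away, the integrand of $\mathcal V$ splits into terms $O(|F|^{-1/2}\Lambda^{-2})$ and a multiple of the derivative of $|\zeta|^{-3/2}$. The latter integrates to $O(|F_1(z_0)|^{-1/2}\Lambda(z_0)^{-3/2})$, which is also bounded by (13).

By (11) these hypotheses hold on two intervals.

*Inner interval $(0,1]$.* Take $\Lambda=\min(z,z_+-z)$. For $\theta\le1$ one has $|z_\pm-1|\asymp\sqrt\theta$, and (13) is $O(\varepsilon/\theta)$. For $\theta\ge1$ one has $|q'|\asymp|w'|$ on $z\le(1+z_-)/2$. Integrating this gives

$$|F|\gtrsim\varepsilon^{-2}z^{-3}\,\frac{|z-z_-|}{z+z_-},$$

and (13) is $O(\varepsilon)$.

The solution falling onto the surface is a combination of $\psi_A$ and $\psi_B$ with coefficients of comparable modulus. The barrier integral from $z_-$ to 1 is $\gtrsim\min(\theta,1)/\varepsilon$, so $\psi_B$ dominates at $z=1$. Therefore ${\rm Re}(\bar\psi\psi')>0$ there. This persists up to $z_*=\max(1,z_+/2)$, because $F+G<0$ in between.

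*Outer interval $[z_*,\infty)$.* Take $\Lambda=z-z_-$. For $\theta\ge1$ one has $z_+\asymp t$ and $|q-t|\asymp|z-z_+|$. Hence (13) is $O(J)$, where

$$J=\frac\varepsilon\theta\quad(\theta\le1),\qquad J=\frac{\varepsilon\,(t+s)}{(1+s)\,t^{3/2}}\quad(\theta\ge1).$$

The barrier integral $I=\int_{z_*}^{z_+}|F|^{1/2}$ satisfies $I\gtrsim1/J$. At $z_*$ the function $\psi_A$ grows outward and $\psi_B$ decays. Any solution with ${\rm Re}(\bar\psi\psi')\ge0$ at $z_*$ is thus proportional to $\psi_A+O(e^{-2I})\psi_B$. Comparison with the free wave at infinity yields

$$\arg S_\ell=\Phi(t)+O(J),\qquad1-|S_\ell|^2\lesssim e^{-c/J}, \tag{14}$$

where $\Phi$ is twice the WKB phase shift.

For $t\ge t_3=(1+s)/\varepsilon$ we need a bound that decays faster. Here $I\gtrsim\lambda$, and $z_*$ corresponds to $r\approx b/\sqrt2$. The solution vanishing at $z_*$ also satisfies the sign condition, so its $S$-matrix element differs from $S_\ell$ by $O(e^{-c\lambda})$. Beyond $z_*$,

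$$0\le k^2g\le \frac{h}{r^2},\qquad h\asymp\frac{1+s}{\varepsilon^2t^2}.$$

Phase shifts are monotone in the potential. Ours therefore lies between those of a hard sphere without and with the potential $-h/r^2$. By Debye's asymptotics of Bessel functions, these are $O(e^{-c\lambda})$ and $\frac\pi2(\lambda-\sqrt{\lambda^2-h})+O(e^{-c\lambda})$. Since $h/\lambda\asymp\varepsilon^{-1}t^{-5/2}$, all waves with $t\ge t_3$ contribute $O(\varepsilon^2)$ to (10).

**The semiclassical phase.** Let $z(q)$ be the outer branch of the inverse of $q$. An integration by parts in the WKB integral gives

$$\Phi(t)=\frac{1+s}{\varepsilon}\int_t^\infty\frac{H(q)\,dq}{\sqrt{q-t}},\qquad H(q)=\ln\big[1+g(z(q))\big]. \tag{15}$$

Lagrange inversion of $z=q-w(z)$ yields

$$H(q)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\,\partial_q^{\,n-1}\big[g(q)\,w(q)^{n-1}\big].$$

By (6) and Feynman's parametrization of products, the $n$th term is a positive mixture of powers $(q+d)^{-j}$ with $j\ge3n$ and $0\le d\le s$. For $q>t_c$, the outer root of $z=q-xw(z)$ is analytic in $x$ along $[0,1]$. Pringsheim's theorem on series with positive coefficients then shows that the expansion converges.

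The first term gives $\chi$. Consequently $\Psi=\Phi-\chi$ is a positive mixture of powers $(t+d)^{-j}$ with $j\ge11/2$. From (7),

$$H(q)-g(q)\le g(z(q))-g(q)\lesssim \frac{q^{-6}}{1+s}.$$

Thus $\Psi$ is analytic for ${\rm Re}\,t>t_c$, with

$$|\Psi(t)|\le\Psi({\rm Re}\,t)\lesssim\varepsilon^{-1}({\rm Re}\,t)^{-11/2}. \tag{16}$$

Each power in $\Phi$ is convex as a function of $\lambda$, because $\sqrt{t+s}\,(t+d)^{-j-1}$ decreases when $d\le s$. Fix a large absolute constant $t_1$. Keeping only the atom of $\nu$ gives the first of the estimates

$$\frac{d^2\Phi}{d\lambda^2}\gtrsim\frac\varepsilon{1+s},\qquad\Big|\frac{d\Phi}{d\lambda}\Big|\lesssim\ln\frac1\varepsilon\qquad(t_c+\sqrt\varepsilon\le t\le t_1). \tag{17}$$

The second follows by differentiating (15) and using $q'\gtrsim\min(1,\sqrt{q-t_c})$. For $t\ge t_1$ one has $|d\Phi/d\lambda|\lesssim t^{-3}$, which is less than $\pi$.

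**Summation.** By (14), replacing ${\rm Re}\,S_\ell$ with $\cos\Phi$ costs $O(J\min(1,\Phi)+J^2)$ per wave. Since $\Phi\lesssim\varepsilon^{-1}t^{-5/2}$, the weighted sum of these errors up to $t_3$ is $O(\varepsilon^{4/5})$. Beyond $t_3$, the terms $1-\cos\Phi$ also contribute only $O(\varepsilon^2)$. Together with (12),

$$\frac\sigma{2\pi y_c}=s+t_c+\sum_{t\ge t_c+\sqrt\varepsilon}\Delta\,(1-\cos\Phi)+O(\sqrt\varepsilon).$$

We use two lemmas of van der Corput [18]:

- If $f''\ge\omega>0$ on an interval, then $|\sum e^{if(n)}|\lesssim(1+{\rm osc}\,f')(1+\omega^{-1/2})$.
- If $f'$ is monotone and $|f'|\le\pi$, then $\sum e^{if(n)}$ differs from $\int e^{if}$ by $O(1)$.

For $t\le t_1$ the weight $\Delta$ is monotone and $O(\varepsilon/\sqrt{1+s})$. The first lemma, (17) and partial summation bound the cosine sum in this range by $O(\sqrt\varepsilon\ln(1/\varepsilon))$.

For $t_1\le t\le\varepsilon^{-2/5}$ we have $\Delta\lesssim\varepsilon^{4/5}$, and the second lemma replaces the sum by an integral with error $O(\varepsilon^{4/5})$. The same error arises for larger $t$, where the total variation of $\Delta(1-\cos\Phi)$ is $O(\varepsilon^{4/5})$.

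Next we replace $\Phi$ by $\chi$. Let $t=|t|e^{-i\vartheta}$ with $|t|\ge t_1$ and $0\le\vartheta\le\pi/5$. Every power in $\chi$ has nonnegative imaginary part, and the atom gives ${\rm Im}\,\chi\gtrsim\vartheta\,\varepsilon^{-1}|t|^{-5/2}$. By (16) and Cauchy's estimate, $|{\rm Im}\,\Psi|\lesssim\vartheta\,\varepsilon^{-1}|t|^{-11/2}$. For large $t_1$, the lower bound therefore holds for ${\rm Im}\,\Phi$ as well. Deforming the contour to the arc $|t|=t_1$ and the ray $\vartheta=\pi/5$, we obtain

$$\Big|\int_{t_1}^\infty(e^{i\Phi}-e^{i\chi})\,dt\Big|\lesssim\varepsilon+\int_{t_1}^\infty\frac{x^{-11/2}}{\varepsilon}\,e^{-cx^{-5/2}/\varepsilon}\,dx\lesssim\varepsilon^{4/5}.$$

Finally, $\int_0^{t_1}\cos\chi\,dt=O(\varepsilon)$, since $d\chi/dt$ is monotone and of modulus $\gtrsim1/\varepsilon$ there. Collecting terms,

$$\frac{\sigma}{2\pi y_c}=s+\int_0^\infty(1-\cos\chi)\,dt+O\big(\sqrt\varepsilon\ln(1/\varepsilon)\big).$$

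By (8), this is (5) for $\rho=0$.

**Reflecting surfaces.** In each channel, the region outside the surface is a lossless two-port. Its reflection amplitudes have modulus $|S_\ell|$, with $S_\ell$ as above, and its transmission probability is $\mathcal T=1-|S_\ell|^2$.

Send unit flux into the channel $j=(\ell,m)$. Let $X$ be the vector of amplitudes falling onto the surface, and $Y=\rho X$. In every other channel $|X_i|\le|Y_i|$, so $\|Y\|\le\rho_0\|X\|$ implies $|Y_j|\le\rho_0|X_j|$. Since $|X_j|\le\sqrt{\mathcal T}+|S_\ell||Y_j|$, we get

$$|S_{jj}-S_\ell|=\sqrt{\mathcal T}\,|Y_j|\le\frac{\rho_0\mathcal T}{1-\rho_0|S_\ell|}\le\min\Big\{\rho_0(1+|S_\ell|),\ \frac{\mathcal T}{\varepsilon}\Big\}.$$

For $t<t_c+\sqrt\varepsilon$, the first bound and (12) change $\sigma$ by at most $2\pi\rho_0b_c^2+O(y_c\sqrt\varepsilon)$. For the remaining waves, the second bound and (14) give $O(y_c\varepsilon^2)$. This completes the proof of (5).

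## 4 Decoherence pressures: the size term in the interferometer

For an absorbing sphere, (4) and (5) turn the effective cross section into

$$\sigma_{\rm eff}\simeq\frac{\langle v\sigma_0\rangle}{v_m}+2\pi R^2\,\frac{\langle v\rangle}{v_m}-\frac{\langle v\,\delta\sigma\rangle}{v_m}. \tag{18}$$

The first term is that of [3]. The averages follow from the standard Maxwellian moments

$$\langle v^n\rangle=\frac{2\tilde v_g^{\,n}}{\sqrt\pi}\,\Gamma\Big(\frac{n+3}2\Big)\,{}_1F_1\Big(-\frac n2;\frac32;-\frac{v_m^2}{\tilde v_g^2}\Big),$$

where $\tilde v_g$ is the most probable gas velocity. We apply (5), which holds at fixed velocity, throughout the thermal average. The parameter $\varepsilon$ grows only as $v^{-1/4}$ for large spheres and $v^{-2/3}$ for points, so it ceases to be small only in the far low-velocity tail.

Table 1 adds the second term of (18) to the inverse decoherence pressures predicted in [3]. We use $T=300$ K and $R=0.5$ nm, half the extension of C$_{70}$ quoted there. This is also the radius of a homogeneous sphere with the same second moment as a shell of radius 0.39 nm. No parameter is fitted.

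**Table 1.** Decoherence pressures of C$_{70}$ in $10^{-7}$ mbar, for $L=22$ cm and $v_m=117$ m/s. The first three rows are from [3].

| gas | H$_2$ | D$_2$ | He | CH$_4$ | Ne | N$_2$ | air | Ar | Kr | Xe |
|---|---|---|---|---|---|---|---|---|---|---|
| measured | 4.6 | 8.0 | 10.7 | 8.1 | 13.2 | 11.5 | 10.5 | 10.8 | 12.9 | 10.6 |
| uncertainty | 0.7 | 1.2 | 1.6 | 1.2 | 2.0 | 1.7 | 1.6 | 1.6 | 1.9 | 1.6 |
| point particle | 7.3 | 9.2 | 13.8 | 7.9 | 16.0 | 11.3 | 11.3 | 11.8 | 12.4 | 11.5 |
| with size term | 6.2 | 7.9 | 11.0 | 7.4 | 14.2 | 10.5 | 10.5 | 11.0 | 11.8 | 11.1 |

The point formula overestimates $p_0$ for H$_2$, D$_2$, He and Ne. These gases have a small $\sigma_0$, so the size term affects them most. The sum of squared deviations, in units of the uncertainties, falls from about 23 to below 7.

This comparison is indicative and is not a test of (5). C$_{70}$ is a slightly elongated cage, from which light gases scatter largely elastically. The pressure uncertainties may be correlated, and the predictions of [3] include a small correction for velocity selection.

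Equation (1) counts every collision as fully localizing. We keep this assumption for captured molecules. For the elastic ones its error can be bounded.

Let $\rho=0$ and $v_m\ll\tilde v_g$, and let $D$ be the largest path separation. By the decoherence function of [3], a momentum transfer $\hbar Q$ preserves on average a fraction ${\rm Si}(QD)/(QD)\le1.86/(QD)$ of the contrast. The partial wave series gives

$$\frac{d\sigma_{\rm el}}{d(\pi Q^2)}\le \frac{A^2}4,\qquad A=\frac1{k^2}\sum_\ell(2\ell+1)|1-S_\ell|,$$

and hence $\int d\sigma_{\rm el}/Q\le A\sqrt{\pi\sigma_{\rm el}}$. Section 3 and $|1-e^{i\Phi}|\le\min(2,\Phi)$ give $A\le R^2+0.34\,\sigma_0$ to leading order. For the largest object considered below, (1) thus overestimates the decoherence rate by a fraction of at most about $30\,{\rm nm}/D$. This is negligible for micrometer gratings, but may matter near $D=100$ nm.

## 5 Conclusion

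The decoherence rate of an absorbing sphere is, to leading order, that of a polarizable point plus that of a black disc. Non-additive dispersion forces reduce the first contribution by at most 15%, for any dielectric or metal.

Table 2 applies this result to the proteins and the virus considered in [3]. We keep the point-particle cross sections given there and take $R$ to be half the smallest listed extension. At the most probable gas velocity, the implied values of $C_6$ give $\varepsilon\approx0.01$–$0.02$ for all five objects. At fixed material, $\varepsilon$ grows only as $R^{1/8}$.

**Table 2.** Extrapolation for $L=1$ m and $v_m=10$ m/s in nitrogen at 300 K, assuming absorbing spheres and fully localizing collisions. The intervals are those of (4).

| object | insulin | GFP | hemoglobin | ferritin | rhinovirus |
|---|---|---|---|---|---|
| $R$ (nm) | 1.5 | 1.5 | 2.5 | 5 | 15 |
| $\sigma_{\rm eff}$ in [3] ($10^3$ nm$^2$) | 1.9 | 3.7 | 5.2 | 11 | 36 |
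| $\sigma_{\rm eff}$ from (18) ($10^3$ nm$^2$) | 2.3–2.6 | 4.1–4.4 | 6.4–7.1 | 17–18 | 98–103 |
| $p_0$ from (18) ($10^{-9}$ mbar) | 8.0–8.8 | 4.7–5.0 | 2.9–3.2 | 1.1–1.2 | 0.20–0.21 |

The two contributions become equal near $10^6$ amu. Beyond that, the rate grows with the 2/3 power of the mass instead of the 2/5 power. Since the Talbot time is proportional to the mass, the tolerable pressure at fixed grating period falls with the power $-5/3$ instead of $-7/5$.

The bound (5) is proved for spheres with a local permittivity, nonretarded forces and at least slight inelasticity at the surface. We have not evaluated its constant $C$, so the intervals in Table 2 express only the dependence on the material. Within this model, interference of a virus requires a vacuum almost three times better than estimated in [3], which is still within the range of ultrahigh vacuum technology.

## References

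1. Y. Y. Fein et al.: Nature Phys. **15**, 1242 (2019).
2. S. Pedalino et al.: arXiv:2507.21211.
3. L. Hackermüller, K. Hornberger, B. Brezger, A. Zeilinger, M. Arndt: Appl. Phys. B **77**, 781 (2003).
4. K. Hornberger et al.: Phys. Rev. Lett. **90**, 160401 (2003).
5. K. Hornberger, J. E. Sipe: Phys. Rev. A **68**, 012105 (2003); K. Hornberger, J. E. Sipe, M. Arndt: Phys. Rev. A **70**, 053608 (2004).
6. L. I. Schiff: Phys. Rev. **103**, 443 (1956); L. D. Landau, E. M. Lifshitz: *Quantum Mechanics* (Pergamon, 1977).
7. S. Nimmrichter, K. Hornberger, P. Haslinger, M. Arndt: Phys. Rev. A **83**, 043621 (2011); J. Bateman, S. Nimmrichter, K. Hornberger, H. Ulbricht: Nat. Commun. **5**, 4788 (2014).
8. O. Romero-Isart: Phys. Rev. A **84**, 052121 (2011); G. Marocco, D. C. Moore, D. Carney: arXiv:2601.22283.
9. H. C. Hamaker: Physica **4**, 1058 (1937).
10. J. Vigué, P. Labastie, F. Calvo: Eur. Phys. J. D **8**, 265 (2000).
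11. J. L. Hemmerich et al.: Phys. Rev. A **94**, 023621 (2016).
12. F. Arnecke, H. Friedrich, J. Madroñero: Phys. Rev. A **75**, 042903 (2007); *Low-energy scattering of ultracold atoms by a dielectric nanosphere*, arXiv:2106.10418.
13. D. R. Yafaev: Ann. Inst. H. Poincaré Phys. Théor. **44**, 397 (1986).
14. A. M. Marvin, F. Toigo: Phys. Rev. A **25**, 782 (1982); S. Y. Buhmann, H. T. Dung, D.-G. Welsch: arXiv:quant-ph/0303152.
15. E. Vogt, G. H. Wannier: Phys. Rev. **95**, 1190 (1954); Z. Idziaszek, P. S. Julienne: Phys. Rev. Lett. **104**, 113202 (2010).
16. N. Fröman, P. O. Fröman: *Phase-Integral Method* (Springer, 1996).
17. F. W. J. Olver: *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 11, Theorem 3.1.
18. A. Zygmund: *Trigonometric Series*, Vol. I (Cambridge University Press, 1959), Ch. V, §4.
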